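\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Minimal Graphs with Lipschitz Asymptotic Boundaries]
{Minimal Graphs in the Hyperbolic Space\\ with Lipschitz Asymptotic Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary behavior of minimal graphs in the hyperbolic space over Lipschitz domains, in every dimension. The slope of the graph is bounded above and below in terms of an explicit potential of the boundary mean curvature measure. Over an arbitrary bounded convex domain, the graph is comparable, with constants depending only on the dimension, to the set from which the domain has visual measure one half. We also obtain exact asymptotic formulas, a Wiener-type criterion for their locality, and a characterization of the H\"older exponent of the solution.
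\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. We consider solutions $f\in C(\bar\Omega)\cap C^\infty(\Omega)$ of
\begin{align}\label{eq-main}
\begin{split}
\Delta f-\frac{f_if_j}{1+|\nabla f|^2}f_{ij}+\frac nf&=0\quad\text{in }\Omega,\\
f&=0\quad\text{on }\partial\Omega,\\
f&>0\quad\text{in }\Omega.
\end{split}
\end{align}
In the upper half-space model, their graphs are complete minimal hypersurfaces of $\mathbb H^{n+1}$ asymptotic to $\partial\Omega$. For $n=2$, the problem also arises for the Chaplygin gas \cite{Serre}. Lin \cite{Lin} solved \eqref{eq-main} in $C^2$-domains with mean curvature $H_{\partial\Omega}\ge0$. He showed that $f\in C^{1/2}(\bar\Omega)$ if $H_{\partial\Omega}>0$, and suggested in \cite[Remark 3.7]{Lin} that the H\"older exponent is related in general to the vanishing order of $H_{\partial\Omega}$. Han, Shen and Wang \cite{HSW1} proved that $f\in C^{\frac1{n+1}}(\bar\Omega)$, and obtained the exponents $1/i$, for even $i\le n$, under conditions on the principal curvatures. They also solved \eqref{eq-main} in every bounded convex domain. There, by \cite[Theorem 3.1]{HSW1}, $f$ is concave and
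\begin{equation}\label{eq-HSW}
f^{n+1}\le(n+1)\operatorname{diam}(\Omega)^n\,d,
\end{equation}
where $d=\operatorname{dist}(\cdot,\partial\Omega)$. Jian and Li \cite{JL} improved the exponent for convex domains which, at each boundary point, lie above a surface $x_n=\eta|x'|^a$.

Asymptotic formulas are known for special boundaries. Han and Jiang \cite{HJ} expanded solutions near regular boundaries. Han, Shen and Wang \cite{HSW2} treated a corner of a planar convex domain formed by two $C^{2,\alpha}$-curves of positive curvature. They proved that the leading behavior there is local, and is that of the solution in an intersection of two discs. Shen and Wang \cite{SW} compared $f$ with the solution in the tangent cone, in nontangential regions of piecewise $C^{1,1}$ convex domains.

Each of these results prescribes the shape of the boundary in advance. In this paper, we give one formula for all Lipschitz boundaries. Let $\mu_\Omega$ be the total variation of the first variation $Y\mapsto\int_{\partial\Omega}\dv_{\partial\Omega}Y\,d\mathcal H^{n-1}$. We call it the \emph{mean curvature measure}. On a $C^2$ part of $\partial\Omega$, it is the absolute value of the sum of the principal curvatures times the surface measure. It also charges corners and edges. Set
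$$P(x,t)=\int_{\partial\Omega}\frac{d\mu_\Omega(\xi)}{(t^2+|x-\xi|^2)^{n-1}}.$$
We write $A\approx B$ if $C^{-1}B\le A\le CB$ for a positive constant $C$.

\begin{theorem}\label{thm-main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $f$ be a solution of \eqref{eq-main}. Then, $\partial\Omega$ is mean convex in the sense of distributions, $\mu_\Omega$ is finite, and, for any $x\in\Omega$,
\begin{equation}\label{eq-gradient}
\frac1{f(x)^n\sqrt{1+|\nabla f(x)|^2}}\approx P(x,f(x)),
\end{equation}
and
\begin{equation}\label{eq-distance}
d(x)\approx\int_0^{f(x)}t^nP(\xi_x,t)\,dt,
\end{equation}
where $\xi_x$ is any point of $\partial\Omega$ nearest to $x$. The constants depend only on $\Omega$.
\end{theorem}

A local version, with constants depending only on $n$ and a Lipschitz bound, is Theorem \ref{thm-local}. For convex domains, we can remove all dependence on the domain. The visual measure from $(x,t)\in\mathbb H^{n+1}$ is the probability measure $\omega_{x,t}$ on $\R^n$ with density proportional to $t^n(t^2+|x-\xi|^2)^{-n}$. If $\Omega$ is bounded and convex and $x\in\Omega$, then $\omega_{x,t}(\Omega)=\omega_{0,1}((\Omega-x)/t)$ decreases strictly from $1$ to $0$ as $t$ increases. We define $g(x)$ by
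$$\omega_{x,g(x)}(\Omega)=\frac12.$$

\begin{theorem}\label{thm-convex}
Let $\Omega\subset\R^n$ be any bounded convex domain and $f$ be the solution of \eqref{eq-main}. Then,
$$C^{-1}g\le f\le Cg\quad\text{in }\Omega,$$
where $C$ depends only on $n$.
\end{theorem}

We next turn to exact asymptotics. We call $x_0\in\partial\Omega$ a \emph{$C^1$-point} if, near $x_0$, the boundary is the graph of a function whose Lipschitz constant in the ball of radius $r$ about $x_0$ tends to $0$ with $r$. For a convex domain, this means that the supporting hyperplane at $x_0$ is unique. Set
$$c_n=\frac{|\mathbb S^n|}{(2n-2)|\mathbb S^{2n-1}|}.$$

\begin{theorem}\label{thm-asymptotic}
Let $\Omega$ and $f$ be as in Theorem \ref{thm-main}, and $x_0\in\partial\Omega$.

{\rm(1)} Suppose $\int|\xi-x_0|^{2-2n}d\mu_\Omega(\xi)=\infty$. If $f_*$ solves \eqref{eq-main} in a bounded Lipschitz domain that coincides with $\Omega$ near $x_0$, then
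\begin{equation}\label{eq-locality}
f_*(x)/f(x)\to1\quad\text{as }x\to x_0.
\end{equation}
If $x_0$ is a $C^1$-point, then
\begin{equation}\label{eq-exact}
\frac1{f(x)^n\sqrt{1+|\nabla f(x)|^2}}=(c_n+o(1))P(x,f(x))\quad\text{as }x\to x_0.
\end{equation}
If, in addition, $\Omega$ is convex, then $f(x)/g(x)\to1$ as $x\to x_0$.

{\rm(2)} Suppose the integral is finite. If $x_0$ is a $C^1$-point, then $f^{n+1}/d$ has a finite positive limit along the inner normal at $x_0$. If $\Omega$ is convex, then $x_0$ is necessarily a $C^1$-point, and \eqref{eq-locality} fails for some convex domain that coincides with $\Omega$ near $x_0$.
\end{theorem}

The limits in (1) are unrestricted; tangential approach is allowed. The integral diverges at every singular point of a convex boundary. Hence, \eqref{eq-locality} extends the localization in \cite[Lemma 3.1]{HSW2} to all such points and all dimensions. We obtain no rate of convergence, so the error estimates of \cite{HSW2,SW} at corners are not contained in our results.

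The H\"older exponent of $f$ can now be characterized.

\begin{corollary}\label{cor-Holder}
Let $\Omega$ and $f$ be as in Theorem \ref{thm-main}, and $\beta\in(0,1)$. The following are equivalent:

{\rm(a)} $f\in C^\beta(\bar\Omega)$;

{\rm(b)} $f^{1/\beta}$ is Lipschitz in $\bar\Omega$;

{\rm(c)} for some $c>0$, $P(\xi,t)\ge ct^{\frac1\beta-n-1}$ for all $\xi\in\partial\Omega$ and $t\in(0,1]$.

\noindent In particular, $f\in C^{\frac1{n+1}}(\bar\Omega)$ always, and $f\in C^{1/2}(\bar\Omega)$ if and only if $\mu_\Omega\ge c\,\mathcal H^{n-1}$ on $\partial\Omega$ for some $c>0$.
\end{corollary}

We give two examples, both obtained by evaluating \eqref{eq-distance}. Suppose $\partial\Omega$ is $C^2$ near $x_0$ and $H_{\partial\Omega}(\xi)\approx|\xi-x_0|^k$ there, for a real $k\ge0$. Then, along the normal at $x_0$ and close to $x_0$,
$$d\approx\begin{cases}f^{k+2}&\text{if }k<n-1,\\ f^{n+1}|\log f|&\text{if }k=n-1,\\ f^{n+1}&\text{if }k>n-1.\end{cases}$$
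This is a relation of the kind Lin anticipated, and it involves the mean curvature alone. If $\Omega$ is a convex polytope and $\varrho$ is the distance to the union of its $(n-2)$-dimensional faces, then $f^{n+1}\approx d\varrho^n$ throughout $\Omega$.

Let us outline the proof of Theorem \ref{thm-main}. The left-hand side of \eqref{eq-gradient} is the reciprocal of the quantity to which the maximum principle was applied in \cite{HSW1}. We regard it as a function $U$ of $n-1$ boundary variables and the height $t$, and then regard $t$ as the radius in $\R^{n+1}$. This device comes from Weinstein's axially symmetric potential theory \cite{Weinstein}. The main observation is that $U$ is then almost superharmonic in $\R^{2n}$, with the boundary mean curvature as its Riesz measure. The kernel in $P$ is the Newtonian kernel of $\R^{2n}$. The error is a divergence, and it is summable over all scales below an intrinsic scale $R$. The scales above $R$ contribute at most $CR^{-n}$, which is comparable to $U$ itself. The resulting estimate is similar in spirit to that of Kilpel\"ainen and Mal\'y \cite{KM} for $p$-superharmonic functions, although the proof is different.

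In Section \ref{sec-graphs}, we write the graph of $f$ near the boundary as a Lipschitz graph over a vertical hyperplane. In Section \ref{sec-measure}, we construct the mean curvature measure. Section \ref{sec-potential} contains the mean value formula and the proof of Theorem \ref{thm-main}. We prove Theorem \ref{thm-convex} in Section \ref{sec-convex}, and Theorem \ref{thm-asymptotic} and Corollary \ref{cor-Holder} in Section \ref{sec-asymptotic}.

\section{Horizontal Graphs}\label{sec-graphs}

In this section, we adapt the blow-up method of Hardt and Lin \cite{HL} to Lipschitz boundaries. We write $x=(y,x_n)$ with $y\in\R^{n-1}$, denote by $B'_r$ the ball of radius $r$ about $0$ in $\R^{n-1}$, and set $Q_r=B'_r\times(0,r)$. For a solution $f$ of \eqref{eq-main}, let $\Sigma$ be its graph over $\Omega$ and
$$E=\{(x,t):\ x\in\Omega,\ 0<t<f(x)\}.$$
By comparison with hemispheres,
\begin{equation}\label{eq-hemisphere}
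f(x)^2\ge\varrho^2-|x-a|^2\quad\text{in any ball }B_\varrho(a)\subset\Omega.
\end{equation}
In particular, $f\ge d$. The vector field $t^{-n}(-\nabla f,1)/\sqrt{1+|\nabla f|^2}$ has divergence $nt^{-n}(1/f-1/t)/\sqrt{1+|\nabla f|^2}\le0$ in $E$. Hence, for any Lipschitz domain $G\Subset\{t>0\}$,
\begin{equation}\label{eq-inward}
\int_{\Sigma\cap G}t^{-n}\,d\mathcal H^n\le\int_{\bar E\cap\partial G}t^{-n}\,d\mathcal H^n.
\end{equation}

As in \cite{Lin}, we use graphs $x_n=u(y,t)$. Such a graph is minimal if
\begin{equation}\label{eq-u}
\dv\Big(\frac{\nabla u}{t^nW}\Big)=0,\quad\text{or}\quad
\Delta u-\frac{u_iu_j}{W^2}u_{ij}-\frac ntu_t=0,
\end{equation}
where $W=\sqrt{1+|\nabla u|^2}$ and derivatives are taken in $X=(y,t)\in\R^n_+$. The equation is invariant under $u\mapsto u(s\,\cdot)/s$. These are Killing graphs for $\partial/\partial x_n$, and \cite[Theorems 1 and 2]{DLR} give the following two facts.
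\begin{itemize}
\item[(A)] For a solution in $B_{t/2}(X)$, $|\nabla u(X)|$ is bounded in terms of $n$ and $t^{-1}\operatorname{osc}_{B_{t/2}(X)}u$.
\item[(B)] The Dirichlet problem with continuous data is solvable in all balls of small hyperbolic radius.
\end{itemize}

\begin{lemma}\label{lem-unique}
Two solutions of \eqref{eq-u} in $\R^n_+$ with bounded gradients and the same values on $\{t=0\}$ coincide.
\end{lemma}

\begin{proof}
The difference $w$ satisfies $|w|\le Ct$ and $\dv(t^{-n}A\nabla w)=0$, with $A$ uniformly elliptic. For $\epsilon>0$, the function $h=(w-\epsilon)_+$ vanishes for small $t$. By the Hardy inequality in $t$ and the Caccioppoli inequality, we have, for compactly supported Lipschitz $\eta$,
$$\int t^{-n-2}\eta^2h^2\le C\int t^{-n}|\nabla(\eta h)|^2\le C\int t^{-n}h^2|\nabla\eta|^2.$$
By approximation, we can take $\eta=(1+|X|/R)^{-n}$, for which $|\nabla\eta|=n\eta/(R+|X|)$. For a small $c$, the part of the last integral over $\{t\le c(R+|X|)\}$ is absorbed by the left-hand side. Thus,
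$$\int_{B_R^+}t^{-n-2}h^2\le C\int_{\{t\ge c(R+|X|)\}}t^{-n-2}\eta^2h^2
\le C\int\frac{\eta^2\,dX}{(R+|X|)^n}\le C,$$
with $C$ independent of $R$. Hence, $t^{-n-2}h^2$ is integrable in $\R^n_+$. The second integral then tends to $0$ as $R\to\infty$, and so $h=0$. Therefore, $w\le0$. Similarly, $w\ge0$.
\end{proof}

\begin{lemma}\label{lem-graph}
Let $f$ solve \eqref{eq-main}. Suppose $0\in\partial\Omega$ and $\Omega=\{x_n>\varphi(y)\}$ near $0$, where $\varphi$ has Lipschitz constant $\ell$. Then, near the origin, $E=\{x_n>u(y,t),\ t>0\}$ for a smooth solution $u$ of \eqref{eq-u} with $u(\cdot,0)=\varphi$ and $|\nabla u|\le L$, where $L$ depends only on $n$ and $\ell$. At corresponding points,
\begin{equation}\label{eq-normal}
\frac{u_t}W=\frac1{\sqrt{1+|\nabla f|^2}}>0.
\end{equation}
\end{lemma}

\begin{proof}
We work in a small cylinder about the origin and set $K=\sqrt{1+\ell^2}$. For $t>0$, points with $x_n\le\varphi(y)$ are outside $\bar E$. Points with $x_n>\varphi(y)+Kt$ are in $E$, since $f\ge d$. Take any $(y_k,t_k)\to0$ with $t_k>0$. Move $(y_k,\varphi(y_k),0)$ to the origin and dilate by $1/t_k$, to get $E_k$, $\Sigma_k$ and $\varphi_k$. We claim that a subsequence of $\Sigma_k$ converges locally smoothly, with multiplicity one, to the graph of a solution in $\R^n_+$ with gradient at most $C(n,\ell)$. The existence of $u$, with $L=C(n,\ell)+1$, then follows by contradiction. Both sides of \eqref{eq-normal} are the $t$-component of the outer unit normal of $E$.

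We may assume that $\varphi_k\to\varphi_\infty$, and that $\Sigma_k$ converges in the local Hausdorff sense in $\{t>0\}$ to a set $\Sigma_\infty$. Let $\overline u(X)$ and $\underline u(X)$ be the largest and the smallest $x_n$-coordinates of points of $\Sigma_\infty$ over $X$. Then,
$$\varphi_\infty\le\underline u\le\overline u\le\varphi_\infty+Kt.$$
Suppose $h\in C(\bar B)$ solves \eqref{eq-u} in a ball $B\Subset\R^n_+$. By the strong maximum principle, the extrema of $x_n-h$ on the part of $\Sigma_k$ over $\bar B$ are attained over $\partial B$. Hence, $\overline u\le h$ on $\partial B$ implies $\overline u\le h$ in $B$, and $\underline u\ge h$ on $\partial B$ implies $\underline u\ge h$ in $B$.

We apply Perron's method, as Ripoll and Telichevesky \cite{RT} did for this equation. Let $u^+$ be the infimum of all continuous supersolutions lying above $\overline u$. The function $|X|$ is convex, and $\Delta|X|=(n-1)/|X|<nt^{-1}\partial_t|X|$. So the family contains $\varphi_\infty(y_0)+2K|X-(y_0,0)|$, for every $y_0$. It is closed under minima and, by the preceding paragraph, under replacement by solutions in small balls. By (A), (B) and the argument in \cite[Section 2.8]{GT}, $u^+$ is a solution. In the same way, we get a solution $u^-$ below $\underline u$, and
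$$\varphi_\infty-2Kt\le u^-\le\underline u\le\overline u\le u^+\le\varphi_\infty+2Kt.$$
By (A), $|\nabla u^\pm|\le C(n,\ell)$. Lemma \ref{lem-unique} gives $u^+=u^-$, and hence $\Sigma_\infty$ is the graph of $u^+$.

Finally, apply \eqref{eq-inward} to $E_k$ and $G=\{X\in B,\ |x_n-u^+(X)|<\epsilon\}$. For large $k$, $G$ contains the part of $\Sigma_k$ over $B$, and its lower face does not meet $\bar E_k$. So the hyperbolic area of this part is at most that of the graph of $u^+$ over $B$, plus $C\epsilon$. Therefore, the limit varifold has multiplicity one. Allard's regularity theorem \cite{Allard} yields the claim.
\end{proof}

\section{The Mean Curvature Measure}\label{sec-measure}

In this section and the next, $u$ is a solution of \eqref{eq-u} in $Q_8$ with
\begin{equation}\label{eq-class}
|\nabla u|\le L,\quad u_t>0,
\end{equation}
and $\varphi=u(\cdot,0)$. Unless stated otherwise, constants depend only on $n$ and $L$. We set $m=n-1$ and
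$$b=\frac{u_t}W,\quad z=\frac bt,\quad U=\frac b{t^n},\quad V=\frac{\nabla_yu}W,\quad
\mu=\dv_y\frac{\nabla\varphi}{\sqrt{1+|\nabla\varphi|^2}}.$$
Note that $0<b<1$ and $b\approx u_t$. At this stage, $\mu$ is only a distribution.

Interior estimates give $t|D^2u|+t^2|D^3u|\le C$ in $Q_7$. Differentiating \eqref{eq-u}, we see that $u_t$ solves a linear uniformly elliptic equation. After a ball $B_{t/16}(y,t)$ with $(y,t)\in Q_6$ is rescaled to unit size, the coefficients are bounded in $C^1$. Since $u_t>0$, the Harnack inequality and the Schauder estimates yield
\begin{equation}\label{eq-Harnack}
t|\nabla b|+t|\nabla u_t|+t^2|D^2u_t|\le Cb\quad\text{in }Q_6.
\end{equation}
Hence, for some $\kappa>0$ and any $s\in(0,1]$,
\begin{equation}\label{eq-chain}
C^{-1}\Big(\frac ts\Big)^\kappa\le\frac{b(y,t)}{b(0,s)}\le C\Big(\frac st\Big)^\kappa\quad\text{in }Q_{6s}.
\end{equation}
By \eqref{eq-u} and \eqref{eq-Harnack},
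\begin{equation}\label{eq-system}
\dv_yV=mz-tz_t,\qquad |V_t|\le Cz.
\end{equation}

\begin{lemma}\label{lem-slice}
In $B'_4$, $\mu$ is a nonnegative measure. As $t\to0$, $\nabla u(\cdot,t)\to(\nabla\varphi,0)$ in $L^1(B'_4)$ and $mz(\cdot,t)\,dy\to\mu$ weakly. For any $s\in(0,1]$,
\begin{align}
\int_{B'_{4s}}z(y,t)\,dy&\le Cs^mz(0,s)\quad\text{for }0<t\le4s,\label{eq-slice}\\
\mu(B'_{4s})&\le Cs^{n-2}b(0,s),\label{eq-mass}
\end{align}
and
\begin{equation}\label{eq-decay}
b(0,t)\le Ct^{2-n}\mu(B'_s)+C(t/s)^{1/2}b(0,s)\quad\text{for }0<t\le s.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, we assume $s=1$. Write $z_1=z(0,1)$. For $\eta\in C_c^\infty(B'_6)$, set
$$F(t)=\int\eta z(y,t)\,dy,\qquad G(t)=-\int\nabla\eta\cdot V(y,t)\,dy.$$
By \eqref{eq-system}, $G=mF-tF'$. Hence,
\begin{equation}\label{eq-FG}
F(t)=t^mF(1)+t^m\int_t^1\frac{G(\sigma)}{\sigma^{m+1}}\,d\sigma,\qquad
|G'(t)|\le C\int|\nabla\eta|z\,dy.
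\end{equation}
By \eqref{eq-Harnack}, $|F(1)|+|G(1)|\le C_\eta z_1$. Below, $\eta$ is a cutoff function equal to $1$ in $B'_\varrho$ and supported in $B'_{\varrho'}$. Only finitely many pairs $\varrho<\varrho'$ are used.

Suppose $\int_{B'_{\varrho'}}z\,dy\le Ct^az_1$ for $t\le1$, with $a<0$ and $a\in\frac12+\mathbb Z$. Integrating $G'$ from $1$, we get $|G(t)|\le C(1+t^{a+1})z_1$. By \eqref{eq-FG}, the same bound holds for $\int_{B'_\varrho}z\,dy$. By \eqref{eq-chain}, the hypothesis holds for $\varrho'=6$ and some $a$. Finitely many steps give \eqref{eq-slice} for $t\le1$. For $1\le t\le4$, it follows from \eqref{eq-chain}.

Since $|\partial_t\nabla u|\le Cz$, \eqref{eq-slice} shows that $\nabla u(\cdot,t)$ converges in $L^1(B'_4)$. The limit is $(\nabla\varphi,0)$, because $u(\cdot,t)\to\varphi$ uniformly and $u_t\le Ctz$. Thus, for any $\eta\in C_c^\infty(B'_4)$, $G(t)\to\langle\mu,\eta\rangle$, and then $mF(t)\to\langle\mu,\eta\rangle$ by \eqref{eq-FG}. This proves $\mu\ge0$, the weak convergence, and \eqref{eq-mass}.

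Next, let $\varrho'\le1$ and suppose
$$\int_{B'_{\varrho'}}z\,dy\le C\mu(B'_1)+Ct^az_1\quad\text{for }t\le1,$$
with $-1<a<m-1$. We now integrate $G'$ from $0$, and get $|G(t)|\le C\mu(B'_1)+Ct^{a+1}z_1$. By \eqref{eq-FG}, the same bound holds for $\int_{B'_\varrho}z\,dy$. Start with $a=-1/2$, as \eqref{eq-slice} allows. After $m$ steps,
$$\int_{B'_{1/2}}z(y,t)\,dy\le C\mu(B'_1)+Ct^{m-\frac12}z_1.$$
By \eqref{eq-Harnack}, the left-hand side is at least $ct^{m-1}b(0,t)$. This gives \eqref{eq-decay}.
\end{proof}

We identify measures on the graph of $\varphi$ with measures on $\R^{n-1}$ by projection.

\begin{lemma}\label{lem-measure}
Suppose that, over a ball, $\partial\Omega$ is the graph of a function $\varphi$ with Lipschitz constant $\ell$, and that $\mu\ge0$. Then, $\mu\le\mu_\Omega\le\sqrt{1+\ell^2}\,\mu$ there.
\end{lemma}

\begin{proof}
If $Y=\eta(y)e_n$ near the graph, the first variation equals $-\int\eta\,d\mu$. This gives the first inequality. Now let $Y$ be any smooth vector field with compact support in the chart. For small $|\epsilon|$, $\mathrm{id}+\epsilon Y$ maps the graph of $\varphi$ to that of a Lipschitz function $\varphi_\epsilon$, and
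$$|\varphi_\epsilon-\varphi|\le\sqrt{1+\ell^2}\,|\epsilon|\big(|Y(y,\varphi(y))|+o(1)\big)$$
uniformly. By the convexity of the area integrand, the change of area is at least $-\int(\varphi_\epsilon-\varphi)\,d\mu$. Using both signs of $\epsilon$, we bound the absolute value of the first variation by $\sqrt{1+\ell^2}\int|Y|\,d\mu$.
\end{proof}

\section{Potential Estimates}\label{sec-potential}

In this section, we derive a mean value formula for $U$ and use it to prove Theorem \ref{thm-main}. We write points of $\R^{2n}$ as $Z=(y,\tau)\in\R^{n-1}\times\R^{n+1}$, and view functions of $(y,t)$ as functions of $Z$ by setting $t=|\tau|$. Then, $U$ is locally integrable. For $p\in\R^{n-1}$ with $|p|\le L$, set
$$A_p=I-\frac{p\otimes p}{1+|p|^2},\qquad
\Delta_p=A_p^{ij}\partial_{y_i}\partial_{y_j}+\Delta_\tau,\qquad
\Theta_p=|\nabla u-(p,0)|+t|D^2u|.$$

\begin{lemma}\label{lem-identity}
For any $\zeta\in C_c^\infty(\{|y|<4,\ |\tau|<4\})$,
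$$\Big|\int U\Delta_p\zeta\,dZ+|\mathbb S^n|\int\zeta(y,0)\,d\mu\Big|
\le C\int|\nabla_y\zeta|\,\frac{U\Theta_p}t\,dZ.$$
\end{lemma}

\begin{proof}
By averaging over rotations in $\tau$, we may assume $\zeta=\zeta(y,t)$. Then, $\Delta_\tau\zeta=\zeta_{tt}+n\zeta_t/t$, and $U\,dZ$ becomes $|\mathbb S^n|\,b\,dy\,dt$. By Lemma \ref{lem-slice},
$$\int\zeta(y,0)\,d\mu=\iint\partial_t(\nabla_y\zeta\cdot V)
=\iint\big(-\zeta_t\dv_yV+\nabla_y\zeta\cdot V_t\big).$$
We use \eqref{eq-system} and integrate by parts in $t$. The boundary term vanishes by \eqref{eq-slice}, and we get
$$-\iint\zeta_t(mz-tz_t)=-\iint b\Big(\zeta_{tt}+\frac nt\zeta_t\Big).$$
Next, direct differentiation gives
$$V_t=(I-V\otimes V)\frac{\nabla_yu_t}W-\frac{u_tu_{tt}}{W^2}V,\qquad
\frac{\nabla_yu_t}W=\nabla_yb+\frac{u_t\nabla_yW}{W^2}.$$
Since $|\nabla b|\le Cz$ and $u_t\le Ctz$, it follows that $V_t=A_p\nabla_yb+O(z\Theta_p)$. An integration by parts in $y$ finishes the proof.
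\end{proof}

Set $N(t)=U(0,t)$. We fix $r\in(0,1]$ and define
\begin{equation}\label{eq-R}
M=\max\Big\{1,\ \max_{[r,1]}N\Big\},\qquad R=M^{-1/n},\qquad p=\nabla_yu(0,r).
\end{equation}
Since $b<1$, we have $r\le R\le1$. By definition,
\begin{equation}\label{eq-b-decay}
b(0,t)\le(t/R)^n\quad\text{for }r\le t\le1.
\end{equation}
We first show that the graph becomes flat below the scale $R$.

\begin{lemma}\label{lem-flat}
Let $r\le s\le R$ and $\delta\in(0,1]$. In $Q_{3s}\cap\{t\ge\delta s\}$, we have
\begin{equation}\label{eq-flat}
|D^2u|\le C\delta^{-\kappa-1}R^{-1},\qquad\Theta_p\le C\delta^{-\kappa-1}s/R.
\end{equation}
Moreover, with $\gamma=1/(\kappa+2)$,
\begin{equation}\label{eq-error}
\iint_{Q_{3s}}z\Theta_p\,dy\,dt\le C(s/R)^\gamma s^{2n-1}N(s).
\end{equation}
\end{lemma}

\begin{proof}
For $(y,t)$ in this set, \eqref{eq-Harnack} yields
$$|D^2u(y,t)|\le|D^2u(y,3R)|+C\int_t^{3R}\frac{b(y,\sigma)}{\sigma^2}\,d\sigma.$$
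The first term is at most $C/R$. By \eqref{eq-chain} and \eqref{eq-b-decay}, $b(y,\sigma)\le C(\sigma/R)^n$ for $s\le\sigma\le3R$, and $b(y,\sigma)\le C\delta^{-\kappa}s/R$ for $\delta s\le\sigma\le s$. Since $n\ge2$, we get the first estimate in \eqref{eq-flat}. In particular, $|D^2u(0,\sigma)|\le C/R$ for $r\le\sigma\le R$. Since $u_t(0,r)\le Cr/R$, we obtain $|\nabla u(0,s)-(p,0)|\le Cs/R$. The second estimate follows.

Where $t<\delta s$, we use $\Theta_p\le C$. By \eqref{eq-slice},
$$\iint_{Q_{3s}}z\Theta_p\le C\big(\delta+\delta^{-\kappa-1}s/R\big)s^nz(0,s).$$
Choosing $\delta=(s/R)^\gamma$ gives \eqref{eq-error}.
\end{proof}

Choose $\tau_0$ with $|\tau_0|=r$, and set
$$\rho(Z)^2=|y|^2+(p\cdot y)^2+|\tau-\tau_0|^2,\qquad W_0=\sqrt{1+|p|^2}.$$
Since $A_p^{-1}=I+p\otimes p$, $\Delta_p$ is the Laplacian of the flat metric in which $\rho$ is the distance to $(0,\tau_0)$. Fix a smooth function $\psi$ with $\psi=1$ on $[0,1]$, $\psi'<0$ on $(1,2)$, and $\psi=0$ on $[2,\infty)$. Set
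$$\chi(\lambda)=-\frac{\psi'(\lambda)}\lambda,\qquad k_0=\int_0^\infty\psi(\lambda)\lambda^{2n-3}\,d\lambda,\qquad
\Psi(\lambda)=\frac1{k_0}\int_\lambda^\infty\psi(\sigma)\sigma^{2n-3}\,d\sigma.$$
For $0<s\le1$, define
\begin{align*}
\Phi(s)&=\frac{W_0\,s^{-2n}}{(2n-2)k_0|\mathbb S^{2n-1}|}\int U\chi(\rho/s)\,dZ,\\
J(s)&=\frac{c_nW_0}{k_0}s^{2-2n}\int\psi\big(\rho(y,0)/s\big)\,d\mu(y).
\end{align*}
The normalization makes $\Phi(s)$ an average of $U$, so that $\Phi(0+)=N(r)$. By Fubini's theorem,
\begin{equation}\label{eq-I}
I(S):=\int_0^SJ(s)\,\frac{ds}s=c_nW_0\int\rho^{2-2n}\Psi(\rho/S)\,d\mu,
\end{equation}
where $\rho^2=r^2+|y|^2+(p\cdot y)^2$. By \eqref{eq-mass},
\begin{equation}\label{eq-J}
0\le J(s)\le Cs^{-n}b(0,s).
\end{equation}
With $\hat s=\max\{r,s\}$, we also have
\begin{equation}\label{eq-Phi}
\Phi(s)\approx N(\hat s).
\end{equation}
For $s\le r/4$, this follows from \eqref{eq-chain}. For $s>r/4$, the upper bound follows from \eqref{eq-slice}, since $\{\rho<2s\}$ lies over $Q_{3\hat s}$. The lower bound follows from \eqref{eq-chain}, since a fixed portion of the annulus lies in $\{t\ge s/2\}$.

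The next lemma is the mean value formula.

\begin{lemma}\label{lem-mean}
For any $S\in(0,R]$,
\begin{equation}\label{eq-mean}
\Big|\log\frac{N(r)}{\Phi(S)+I(S)}\Big|\le C\Big(\frac SR\Big)^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Note that $2n\chi+\lambda\chi'=-\psi''-(2n-1)\psi'/\lambda$. Hence,
$$s\frac d{ds}\Big(s^{-2n}\chi(\rho/s)\Big)=s^{2-2n}\Delta_p\big[\psi(\rho/s)\big].$$
Lemma \ref{lem-identity} with $\zeta=\psi(\rho/s)$ gives
$$|s\Phi'(s)+J(s)|\le Cs^{1-2n}\int_{\{\rho<2s\}}\frac{U\Theta_p}t\,dZ.$$
If $s\le r/4$, then $t\approx r$, $U\approx N(r)$ and $\Theta_p\le Cr/R$ in $\{\rho<2s\}$, by \eqref{eq-chain} and \eqref{eq-flat}. The right-hand side is then at most $C(s/R)N(r)$. If $r/4<s\le R$, it is at most $C(s/R)^\gamma N(\hat s)$, by \eqref{eq-error} at the scale $\hat s$. With \eqref{eq-Phi}, we conclude that
$$s\Phi'+J=\theta\Phi,\qquad|\theta(s)|\le C(s/R)^\gamma\quad\text{for }0<s\le R.$$
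Set $\Xi(s)=\exp(-\int_0^s\theta(\sigma)\sigma^{-1}d\sigma)$. Then, $|\log\Xi(s)|\le C(s/R)^\gamma$ and
$$N(r)=\Xi(S)\Phi(S)+\int_0^S\Xi(s)J(s)\,\frac{ds}s.$$
Since $\Phi$ and $J$ are nonnegative, \eqref{eq-mean} follows.
\end{proof}

\begin{theorem}\label{thm-local}
Let $u$ be a solution of \eqref{eq-u} in $Q_{8R_0}$ satisfying \eqref{eq-class}. Then, for any $r\in(0,R_0]$,
\begin{equation}\label{eq-local}
U(0,r)\approx U(0,R_0)+\int_{B'_{R_0}}\frac{d\mu(y)}{(r^2+|y|^2)^{n-1}},
\end{equation}
with constants depending only on $n$ and $L$. If $R_0=1$, the scale in \eqref{eq-R} satisfies $R^{-n}\approx\max\{1,U(0,r)\}$.
\end{theorem}

\begin{proof}
By scaling, we assume $R_0=1$. Denote the integral in \eqref{eq-local} by $P_0$. The kernel in \eqref{eq-I} with $S=1$ is comparable to $(r^2+|y|^2)^{1-n}$ where $\rho\le1$, bounded where $\rho>1$, and zero for $|y|\ge2$. Since $\mu(B'_2)\le CN(1)$, we get
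$$N(1)+I(1)\approx N(1)+P_0.$$
By \eqref{eq-Phi} and Lemma \ref{lem-mean},
\begin{equation}\label{eq-comparable}
N(r)\approx N(S)+I(S)\quad\text{for any }S\in[r,R].
\end{equation}
If $M=1$, we take $S=R=1$ and are done. Assume $M>1$. Then, $M=N(S)$ for some $S\in[r,1]$, and $b<1$ implies $S\le R$. Hence, \eqref{eq-comparable} gives
\begin{equation}\label{eq-M}
N(r)\le M=R^{-n}\le CN(r).
\end{equation}
By \eqref{eq-J}, $N(1)+I(1)-I(R)\le CR^{-n}$. Combining this with \eqref{eq-M} and \eqref{eq-comparable} for $S=R$, we obtain $N(1)+P_0\le CN(r)$.

For the opposite inequality, let $\Lambda>1$. If $\Lambda R\ge1$, then $N(R)\le C_\Lambda N(1)$ by \eqref{eq-chain}. Otherwise, \eqref{eq-decay} with $t=R$ and $s=\Lambda R$ gives
$$N(R)\le CR^{2-2n}\mu(B'_{\Lambda R})+C\Lambda^{-1/2}R^{-n}\le C_\Lambda P_0+C\Lambda^{-1/2}N(r).$$
In both cases, \eqref{eq-comparable} for $S=R$ yields
$$N(r)\le C_\Lambda\big(N(1)+P_0\big)+C\Lambda^{-1/2}N(r).$$
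We choose $\Lambda$ large and absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Here, constants depend on $\Omega$. Lemmas \ref{lem-graph}, \ref{lem-slice} and \ref{lem-measure} show that $\partial\Omega$ is weakly mean convex, and that $\mu_\Omega(B_s(x))\le Cs^{n-2}$ for every ball. The first variation along $Y=x$ is positive, so $\mu_\Omega\ne0$. Therefore,
\begin{equation}\label{eq-P}
C^{-1}\le P(x,t)\le Ct^{-n}\quad\text{for }x\in\bar\Omega,\ 0<t\le1+\max f.
\end{equation}
Also, $P(x,t)\approx P(x',t)$ whenever $|x-x'|\le Ct$.

We cover $\partial\Omega$ by finitely many of the neighborhoods in Lemma \ref{lem-graph}. Since $d\le f$, there are $R_0$ and $L$ with the following property. If $r=f(x)\le R_0$, then, after a rigid motion, $x=(0,u(0,r))$, where $u$ describes $\Sigma$ over $Q_{8R_0}$ and satisfies \eqref{eq-class}. On the compact set $\{f\ge R_0\}$, both sides of \eqref{eq-gradient} and \eqref{eq-distance} lie between positive constants. In particular, $U(0,R_0)\approx1$ by \eqref{eq-normal}.

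Set $\xi_0=(0,\varphi(0))$. The part of $\partial\Omega$ outside the graph of $\varphi$ over $B'_{R_0}$ contributes at most $C$ to $P(\xi_0,t)$. By Theorem \ref{thm-local}, Lemma \ref{lem-measure} and \eqref{eq-P},
\begin{equation}\label{eq-UP}
U(0,t)\approx P(\xi_0,t)\quad\text{for }0<t\le R_0.
\end{equation}
Since $|x-\xi_0|\le Lr$, \eqref{eq-gradient} follows from \eqref{eq-normal}. Next,
$$d(x)\approx u(0,r)-\varphi(0)=\int_0^ru_t(0,t)\,dt\approx\int_0^rt^nP(\xi_0,t)\,dt.$$
It remains to replace $\xi_0$ by $\xi_x$. As $|\xi_0-\xi_x|\le Cd(x)$, the two integrands are comparable for $t\ge\epsilon d(x)$, with constants depending on $\epsilon$. By \eqref{eq-P}, the interval $(0,\epsilon d(x))$ contributes at most $C\epsilon d(x)$ to either integral. Fixing $\epsilon$ small, we obtain \eqref{eq-distance}.
\end{proof}

\section{Solutions in Convex Domains}\label{sec-convex}

In this section, $\Omega$ is bounded and convex, and all constants depend only on $n$. Since $f$ is concave, $E$ is convex. We choose coordinates so that
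$$0\in\partial\Omega,\qquad\Omega\subset\Pi:=\{x_n>0\}.$$

\begin{lemma}\label{lem-convex}
There exists $\epsilon_0\in(0,1)$, depending only on $n$, with the following property. Suppose $(he_n,R)\in\bar E$ for some $R>0$ and $0\le h\le\epsilon_0R$. Then, in $\{(y,t)\in Q_{8R},\ x_n<2R\}$, the set $E$ is given by $x_n>u(y,t)$, for a convex solution $u\ge0$ of \eqref{eq-u} satisfying \eqref{eq-class} with $L=1$.
\end{lemma}

\begin{proof}
Let $(x,t)\in\Sigma$, and let $\mathcal V(\varrho)$ be the volume of $E\cap B_\varrho(x,t)$. By \eqref{eq-inward} and the isoperimetric inequality, $\mathcal V^{\frac n{n+1}}\le C\mathcal V'$ for almost every $\varrho\le t/2$. Hence,
\begin{equation}\label{eq-density}
|E\cap B_{t/2}(x,t)|\ge ct^{n+1}.
\end{equation}

By scaling, we take $R=1$. Suppose the assertion fails for a sequence $\Omega_k$ with $h_k\to0$. A subsequence of $\bar E_k$ converges locally to a closed convex set $E_\infty\subset\{x_n\ge0,\ t\ge0\}$. Since $\Sigma_k$ meets the segment from $(0,1)$ to $(h_ke_n,1)$, the set $E_\infty$ contains $(0,1)$, and it has interior points by \eqref{eq-density}. So, near any point of $\partial E_\infty\cap\{t>0\}$, the $\Sigma_k$ are uniformly Lipschitz graphs in some direction. By elliptic regularity, $\partial E_\infty\cap\{t>0\}$ is a smooth minimal hypersurface.

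It touches $\{x_n=0,\ t>0\}$ from one side, and hence contains this half-plane by the strong maximum principle. Being convex and a limit of subgraphs, $E_\infty$ then equals $\{0\le x_n\le a,\ t\ge0\}$ for some $a\in(0,\infty]$. Applying \eqref{eq-density} near $(0,t)$ with $t$ large, we find $a=\infty$.

Therefore, for large $k$, $E_k$ contains $\{(y,t)\in Q_{10},\ 10^{-2}\le x_n\le2\}$. Its lower boundary over $Q_{10}$ is the graph of a convex function $u$, nondecreasing in $t$, with $0\le u\le10^{-2}$. This implies $|\nabla u|\le1$ in $Q_8$. Since $\Sigma_k$ is smooth, so is $u$, and \eqref{eq-normal} holds. This is a contradiction.
\end{proof}

We need some facts about a convex function $\varphi\ge0$ in $B'_R$ with $\varphi(0)=0$ and Lipschitz constant $\ell\le1$. By mollification,
\begin{equation}\label{eq-mu-convex}
(1+\ell^2)^{-3/2}\Delta\varphi\le\mu\le\Delta\varphi.
\end{equation}
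Extend $\varphi$ to $\R^{n-1}$ as the supremum of its supporting affine functions, and set
\begin{equation}\label{eq-v}
v(t)=(2n-2)c_n\int_{\R^{n-1}}\frac{t^{n+1}\varphi(y)}{(t^2+|y|^2)^n}\,dy.
\end{equation}
The kernel here has total mass $1$. Substituting $y=ty'$, we see that $v$ is convex and $v(0+)=0$. A direct calculation gives
$$(2n-2)\,\partial_t\frac{t^{n+1}}{(t^2+|y|^2)^n}=t^n\Delta_y(t^2+|y|^2)^{1-n},$$
and hence
\begin{equation}\label{eq-v'}
v'(t)=c_nt^n\int_{\R^{n-1}}\frac{d(\Delta\varphi)(y)}{(t^2+|y|^2)^{n-1}}.
\end{equation}
Thus, $v'$ is nondecreasing and $v'/t^n$ is nonincreasing, so $v(t)\approx tv'(t)$. Since $\varphi\le|y|$ and $\Delta\varphi(B'_s)\le Cs^{n-2}$, the region $|y|\ge R$ contributes at most $CR^{-n}$ to both $v/t^{n+1}$ and $v'/t^n$.

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Fix $x\in\Omega$, and choose the coordinates so that $x=de_n$ with $d=d(x)$. Set $r=f(x)\ge d$ and
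$$D(t)=\int_{\Pi\setminus\Omega}\frac{t^n\,d\xi}{(t^2+|\xi|^2)^n}
=\int_{\Pi\setminus(\Omega/t)}\frac{d\xi}{(1+|\xi|^2)^n}.$$
Then, $D$ is bounded and nondecreasing, and $D(t)/t^n$ is nonincreasing.

{\it Step 1.} We prove that $D(t)\ge c$ if $t=f(he_n)$ and $\epsilon_0t\le h\le t$. Assume $t=1$. Let $B$ be the ball of radius $\Lambda=4/\epsilon_0$ centered at $(\Lambda+\epsilon_0/2)e_n$. If $B\subset\Omega$, then \eqref{eq-hemisphere} gives $f(he_n)^2\ge\Lambda(h-\epsilon_0/2)\ge2$, which is false. So there is a point $\xi\in B\setminus\Omega$. By convexity, one half of $B_{\epsilon_0/2}(\xi)$ lies in $\Pi\setminus\Omega$. Hence, $D(1)\ge c$.

{\it Step 2.} We prove
\begin{equation}\label{eq-dD}
d\approx rD(r).
\end{equation}
If $d\ge\epsilon_0r$, this follows from Step 1. Otherwise, let $R\ge r$ be the largest number such that $(he_n,R)\in\bar E$ for some $h\le\epsilon_0R$, and let $u$ be given by Lemma \ref{lem-convex}. Then, $u(0,r)=d$, and $u(0,R)=\epsilon_0R$ by maximality. Since $u$ is convex and $u(0,0)=0$, \eqref{eq-chain} yields $u(0,t)\approx tu_t(0,t)$ for $t\le R$. Hence, $U(0,r)\approx d/r^{n+1}$ and $U(0,R)\approx R^{-n}$. By Theorem \ref{thm-local} and \eqref{eq-mu-convex}--\eqref{eq-v'},
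$$\frac d{r^{n+1}}\approx R^{-n}+\frac{v'(r)}{r^n}\approx R^{-n}+\frac{v(r)}{r^{n+1}}
\approx R^{-n}+\int_{B'_R}\frac{\varphi(y)\,dy}{(r^2+|y|^2)^n}.$$
In the cylinder $\{|y|<R,\ x_n<2R\}$, the set $\Pi\setminus\Omega$ is $\{0<x_n\le\varphi(y)\}$, and $\varphi\le|y|$. So its contribution to $D(r)/r^n$ is comparable to the last integral. The rest contributes at most $CR^{-n}$. On the other hand, $D(r)/r^n\ge D(R)/R^n\ge cR^{-n}$ by Step 1. This proves \eqref{eq-dD}.

{\it Step 3.} Write $g=g(x)$. The ball $B_d(x)\subset\Omega$ has visual measure $1/2$ from $(x,d)$, so $g\ge d$. Since both $\Omega$ and $\{\xi_n>d\}$ have visual measure $1/2$ from $(x,g)$,
\begin{equation}\label{eq-balance}
\omega_{x,g}(\Pi\setminus\Omega)=\omega_{x,g}(\{0<\xi_n<d\}).
\end{equation}
The left-hand side is comparable to $D(g)$, and the right-hand side to $d/g$. With \eqref{eq-dD}, we get $gD(g)\approx rD(r)$. Since $D$ is positive and nondecreasing, $g\approx r$.
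\end{proof}

\section{Asymptotic Behaviors at Boundary Points}\label{sec-asymptotic}

In this section, we use the mean value formula with $S$ much smaller than $R$, where it becomes exact.

\begin{proof}[Proof of Theorem \ref{thm-asymptotic}]
Assume $x_0=0$. After a dilation, the function $u$ of Lemma \ref{lem-graph} is defined in $Q_9$. At a $C^1$-point, we use the chart in the definition of such a point. In that case,
\begin{equation}\label{eq-C1}
\nabla u(y,t)\to0\quad\text{as }(y,t)\to0.
\end{equation}
Indeed, any limit of rescalings by $t$ about $(y,\varphi(y))$ has zero boundary values, and vanishes by Lemma \ref{lem-unique}.

In Steps 1--3, the integral diverges. Take any $(y_k,r_k)\to0$, and set $x_k=(y_k,u(y_k,r_k))$ and $N_k=U(y_k,r_k)$. We apply Section \ref{sec-potential} to $u(y_k+\cdot,\cdot)$ with $r=r_k$, and write $p_k$, $R_k$, $\Phi_k$, $I_k$ for the resulting quantities. By Fatou's lemma, $P(x_k,r_k)\to\infty$. By Theorems \ref{thm-main} and \ref{thm-local},
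$$P(x_k,r_k)\approx N_k\approx R_k^{-n}\to\infty.$$
For a small fixed $\eta>0$, we set $S_k=\eta R_k$. Lemma \ref{lem-mean} gives
\begin{equation}\label{eq-Nk}
N_k=\big(1+O(\eta^\gamma)\big)\big(\Phi_k(S_k)+I_k(S_k)\big).
\end{equation}

{\it Step 1.} We prove \eqref{eq-locality}. We mark the quantities for $f_*$ with a star; $\varphi$ and $\mu$ are the same for both solutions. By Theorem \ref{thm-local}, $N_{*k}\approx N_k$ and $R_{*k}\approx R_k$. So \eqref{eq-Nk} also holds for the starred quantities, with the same $S_k$.

Rescale $u$ and $u_*$ by $R_k$ about $(y_k,\varphi(y_k))$. By Lemma \ref{lem-unique}, along a subsequence both converge locally smoothly in $\R^n_+$ to the same limit. By \eqref{eq-flat}, for any small $\eta'>0$,
$$\big|p_k-\nabla_yu(y_k,\max\{r_k,\eta'R_k\})\big|\le C\eta',$$
and the same holds for $u_*$. Hence, $p_k-p_{*k}\to0$. By \eqref{eq-I} and \eqref{eq-local}, this implies $I_k(S_k)-I_{*k}(S_k)=o(N_k)$. In the rescaled variables, $R_k^n\Phi_k(S_k)$ is the integral of $b<1$ against a bounded, compactly supported function of $(y,t)$, which depends continuously on $p_k$ and $r_k/R_k$. By dominated convergence, $\Phi_k(S_k)-\Phi_{*k}(S_k)=o(R_k^{-n})$. Letting $k\to\infty$ and then $\eta\to0$, we get $N_{*k}/N_k\to1$.

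Since $W^2=(1+|\nabla_yu|^2)/(1-b^2)$ and $b$ stays away from $1$, we conclude that
$$\partial_tu_*/\partial_tu\to1\quad\text{as }(y,t)\to0.$$
Set $w=u-u_*$. Integrating in $t$ from $0$ and using \eqref{eq-slice}, we find that the mean of $|w|$ over $B_{t/2}(y,t)$ is $o(1)\,tu_t(y,t)$. In this ball, $w$ solves a uniformly elliptic equation in divergence form. By the local boundedness estimate, $|w(y,t)|=o(1)\,tu_t(y,t)$. Now fix a small $\epsilon>0$. By \eqref{eq-Harnack}, changing $t$ to $(1\pm\epsilon)t$ changes $u_*$ by at least $c\epsilon tu_t(y,t)$. Therefore, for $(y,t)$ near $0$,
$$u_*(y,(1-\epsilon)t)<u(y,t)<u_*(y,(1+\epsilon)t).$$
At $x=(y,u(y,t))$, this says that $|f_*(x)-f(x)|<\epsilon f(x)$.

{\it Step 2.} We prove \eqref{eq-exact}. By \eqref{eq-C1}, $b\to0$ at the origin. Hence, \eqref{eq-Phi} and \eqref{eq-J} give
$$\Phi_k(S_k)=o(R_k^{-n}),\qquad
I_k(1)-I_k(S_k)\le C\int_{S_k}^1\frac{b(y_k,s)}{s^{n+1}}\,ds=o(R_k^{-n}).$$
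Let $\epsilon>0$. In a small fixed neighborhood of $x_0$ and for large $k$, the kernel in \eqref{eq-I} with $S=1$ agrees with $c_n(r_k^2+|x_k-\xi|^2)^{1-n}$ up to a factor $1+O(\epsilon)$. This follows from \eqref{eq-C1} and $\Psi(0)=1$. By Lemma \ref{lem-measure}, $\mu$ agrees with $\mu_\Omega$ there up to such a factor. The complement of the neighborhood gives bounded contributions. Therefore, $I_k(1)=(c_n+o(1))P(x_k,r_k)$. We substitute in \eqref{eq-Nk}, and let $k\to\infty$ and then $\eta\to0$.

{\it Step 3.} Let $\Omega$ also be convex, and fix a small $\epsilon>0$. For $x$ near $x_0$, we use the coordinates of Section \ref{sec-convex}, with $x=de_n$. There is $\delta>0$, independent of $x$, such that the lower boundary of $\Omega$ over $B'_\delta$ is the graph of a convex function with Lipschitz constant at most $\epsilon$, and the rest of $\partial\Omega$ lies outside $B_\delta$. Define $v$ by \eqref{eq-v}, with $R=\delta$, and set $F(h)=f(he_n)$ for $0<h\le d$. By \eqref{eq-C1}, as $x\to x_0$ and uniformly in $h$,
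$$F'(h)=(1+o(1))\sqrt{1+|\nabla f(he_n)|^2}\to\infty,\qquad h/F(h)\to0.$$
Moreover, $P(he_n,F(h))\to\infty$, so bounded contributions to the potential are negligible. By \eqref{eq-exact}, Lemma \ref{lem-measure}, \eqref{eq-mu-convex} and \eqref{eq-v'}, we get $v'(F)F'=1+O(\epsilon)$ for $x$ close to $x_0$. Integration yields
$$d=(1+O(\epsilon))\,v(f(x)).$$
By Theorem \ref{thm-convex}, $g=g(x)\approx f(x)$. Hence, $d/g\to0$ and $v(g)/g^{n+1}\to\infty$. The kernel in \eqref{eq-v} has mass $1$, so \eqref{eq-balance} becomes
$$(1+O(\epsilon))\,v(g)+O(\delta^{-n}g^{n+1})=(1+o(1))\,d.$$
Thus, $v(f(x))=(1+O(\epsilon))v(g)$. Since $v(t)/t$ is nondecreasing, $f(x)/g=1+O(\epsilon)$. This completes the proof of (1).

{\it Step 4.} Suppose the integral is finite and $x_0$ is a $C^1$-point. We apply Section \ref{sec-potential} to $u$ and let $r\to0$. By \eqref{eq-UP}, $N(r)\approx1$, and hence $R\ge c$. For fixed $S\le c$, $\Phi(S)$ converges as $r\to0$, since $p\to0$. Also,
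$$I(S)\le C\int_{B'_{2S}}|y|^{2-2n}\,d\mu,$$
which tends to $0$ with $S$. Lemma \ref{lem-mean} then shows that $N(r)$ has a limit $a\in(0,\infty)$. By \eqref{eq-C1}, $u_t(0,t)=(a+o(1))t^n$, and $d=(1+o(1))u(0,t)$ at the point $(0,u(0,t))$. Therefore, $f^{n+1}/d\to(n+1)/a$ along the normal.

Finally, let $\Omega$ be convex. If $x_0$ is not a $C^1$-point, then $\varphi(sy)/s$ converges to a nonlinear convex function as $s\to0$. By \eqref{eq-mu-convex}, whose proof applies to any $\ell$, we have $\mu(B'_s)\ge cs^{n-2}$ for small $s$, and the integral diverges. So finiteness forces $x_0$ to be a $C^1$-point. For $\Omega_*=\Omega\cap B_\varrho(x_0)$, \eqref{eq-HSW} gives $f_*^{n+1}\le(n+1)(2\varrho)^nd$. If $(2\varrho)^n<1/a$, then \eqref{eq-locality} fails along the normal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Holder}]
Assume (c). Since $d\le f$, we have $P(x,f(x))\approx P(\xi_x,f(x))$. So \eqref{eq-gradient} gives $|\nabla f|\le Cf^{1-1/\beta}$. Then, $f^{1/\beta}$, extended by zero, is Lipschitz in $\R^n$. This is (b), and (b) implies (a).

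Assume (a), so that $f\le Cd^\beta$. In the charts from the proof of Theorem \ref{thm-main},
$$ct^{1/\beta}\le u(y,t)-\varphi(y)=\int_0^tu_t(y,\sigma)\,d\sigma.$$
We average over $y\in B'_t$. By \eqref{eq-slice} and \eqref{eq-UP},
$$ct^{1/\beta}\le Ct^2z(0,t)\le Ct^{n+1}P(\xi_0,t)\quad\text{for }t\le R_0.$$
With \eqref{eq-P}, this proves (c).

For $\beta=1/(n+1)$, (c) holds by \eqref{eq-P}. For $\beta=1/2$, (c) implies $z\ge c$ near the boundary. Then, $\mu_\Omega\ge c\,\mathcal H^{n-1}$ by Lemmas \ref{lem-slice} and \ref{lem-measure}. Conversely, this lower bound gives $P(\xi,t)\ge ct^{1-n}$, which is (c).
\end{proof}

\end{document}
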